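# When Can a Regular Relation be Uniformized in First-Order Logic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformizer of a relation between words picks one admissible output for every input. Every regular relation has a uniformizer definable in monadic second-order logic, but it need not have one definable in first-order logic. The existence of a first-order uniformizer is known to be decidable in special cases, namely for functions and for relations that encode a separation problem.

We settle the general problem, for finite and infinite words and for both meanings of definability. If first-order formulas have to compute the output letters from the input, the problem is ExpSpace-complete for deterministic automata. If a first-order sentence only has to recognize the graph of the uniformizer, the problem is undecidable, even for relations that are themselves first-order.

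## 1. Introduction

A specification usually admits several outputs for one input, and an implementation has to choose among them. Such a choice is called a uniformizer. For relations between words that are defined in monadic second-order logic, a uniformizer can always be defined in the same logic [22]. The theorem of Büchi and Landweber [3] decides whether the choice can be made letter by letter. The theory of delay games [8, 9, 12] decides whether it can be made with a finite lookahead. These results limit how much of the input an implementation may see. Here, it sees the whole input, and we limit what it may compute.

### 1.1. First-Order Uniformization.

First-order logic captures star-free languages and counter-free automata [15, 21], as well as linear temporal logic [10]. A length-preserving function can be first-order in two senses. It is *explicit* if there is a formula $\varphi_b(x)$ for every output letter $b$ that is evaluated on the input and selects the positions where $b$ is written. It is *implicit* if its graph is defined by a sentence that is evaluated on input and output together.

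Every explicit function is implicit, but not conversely: first-order logic can check that the output counts modulo two, although it cannot count itself. Each notion gives a decision problem: does a given regular relation have a uniformizer of this kind?

### 1.2. Related Work.

The explicit problem contains two classical ones. Suppose the output is a single bit. If this bit is determined by the input, we ask whether a regular language is first-order, which is decidable by the theorems of Schützenberger [21] and of McNaughton and Papert [15]. If both bits are allowed for some inputs, we ask whether two regular languages are separated by a first-order language. This is decidable by results of Henckell [7] and Almeida [1]. Place and Zeitoun [17] gave a new proof and extended it to infinite words.

For outputs that are words, Filiot, Gauwin, and Lhote [5] decide whether a rational *function* is first-order definable. With Muscholl, they extended this to infinite words [6]. Their functions need not preserve length, but there is no choice of output. Choice is present in the work of Salo and Törmä [20], who decide whether a map between sofic shifts has a section that is a sliding block code.

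The implicit notion was studied by Michielini [16], who showed that some first-order relations have no first-order uniformizer. Lhote, Michielini, and Skrzypczak [14] proved that no pseudovariety of semigroups weaker than monadic second-order logic uniformizes all of its own relations. For games, Rabinovich and Thomas [18] showed that first-order winning conditions admit winning strategies that are first-order in the play.

None of these results tells which individual relations have a first-order uniformizer. To our knowledge, the decidability of both problems was open.

### 1.3. Our Contribution.

First, we decide the explicit problem. We work with blocks of input, as Klein and Zimmermann [12] do for delay games. They replace a block of input by its *behavior*, which records what the output player can enforce on the block. They then confront a strategy with *witnesses* of behaviors that are too long for its lookahead.

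Here, the quantifier rank plays a role similar to that of the lookahead. A long witness now also restricts what can be enforced on it, because a first-order output becomes periodic on a high power of a word. We record this loss by an operation on behaviors and prove that it is the only obstacle. The operation is modeled on the stabilization of Leung [13] and Simon [23]. The proof follows an induction scheme of Wilke [25], which was also used in [17].

Second, we show that the explicit problem is ExpSpace-complete. The upper bound limits the nesting of the new operation, in the spirit of Kirsten [11]. In the lower bound, the output has to point to an error in a computation, as in [12].

Third, we show that the implicit problem is undecidable. An implicit uniformizer has to accept *exactly* one output, and we use this to express partition problems on hypercubes. The encoding of machines is related to the one used for regular colorings of automatic graphs [2].

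Figure 1 lists the results. Both hold for finite and for infinite words.

| uniformizer | relation given by | existence problem |
|---|---|---|
| explicit | deterministic finite or parity automaton | ExpSpace-complete |
| implicit | automaton or first-order sentence | undecidable |

*Figure 1. Overview of the results.*

## 2. Preliminaries

Positions of a word $w$ are numbered from $0$, and $w(i)$ is the letter at position $i$. We identify a pair $(u,v)$ of words of equal length with a word over the product alphabet. For binary relations, $RR'$ denotes composition from left to right, and $R^+=\bigcup_{j\ge1}R^j$.

### 2.1. Automata and Logic

All automata are deterministic and complete. A parity automaton $\mathcal A=(Q,\Sigma,q_I,\delta,\Omega)$ has a coloring $\Omega\colon Q\to\{0,\dots,d\}$. It accepts if the largest color seen infinitely often is even. We may assume $d\le |Q|$.

Formulas are first-order formulas over the order of positions and the letter predicates. We write $u\equiv_k v$ if $u$ and $v$ satisfy the same sentences of quantifier rank at most $k$. The following facts are standard consequences of Ehrenfeucht–Fraïssé games (see, e.g., [19]).

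**Fact 2.1.** *Let $k\ge1$.*

1. *On finite words and on infinite words, $\equiv_k$ has finitely many classes, each defined by a sentence. It is compatible with finite and infinite concatenation.*
2. *$u^j\equiv_k u^{j+1}$ for every finite word $u$ and every $j\ge2^k$.*
3. *If $\varphi(x)$ has rank at most $k$, then its truth at the displayed letter of $u\,a\,w$ depends only on $a$ and on the classes of $u$ and $w$.*

A map from words to a finite set is *definable* if each preimage is defined by a sentence. A labeling of positions by values from a finite set is definable if each value is selected by a formula $\varphi(x)$. A factorization is definable if the set of first positions of its factors is.

**Remark 2.2.** Fix a definable factorization. By relativizing quantifiers, definable maps and labelings can be applied to each factor. They can also be applied to the word obtained by replacing each factor with its value under a definable map. The results are definable on the original word. Whenever we choose among finitely many objects, we take the least one in some fixed order, which preserves definability.

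### 2.2. Uniformizers

Let $L\subseteq(\Sigma_I\times\Sigma_O)^+$. A *uniformizer* of $L$ is a length-preserving function $f\colon\Sigma_I^+\to\Sigma_O^+$ with $(u,f(u))\in L$ for all $u$. It is *explicit* if it is a definable labeling, and *implicit* if its graph is defined by a sentence. The definitions for infinite words are the same.

We require an output for every input. For explicit uniformizers, one may instead ask for correctness only on the domain of $L$. This variant reduces to ours by adding to $L$ all pairs whose input lies outside the domain, so it is decidable as well.

**Examples 2.3.**

1. Let $L$ require the output to be a prefix of $0101\cdots$. Its only uniformizer is implicit. It is not explicit, since by Fact 2.1 an explicit function is constant in the middle of a long word $a^n$.
2. Let $K_0$ and $K_1$ be disjoint regular languages. Let $L$ contain $(u,0^{|u|})$ for $u\notin K_1$ and $(u,1^{|u|})$ for $u\notin K_0$. Then $L$ has an explicit uniformizer if and only if some sentence is true on $K_1$ and false on $K_0$.

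The next observation allows us to prove lower bounds for finite words only, and upper bounds for infinite words only.

**Proposition 2.4.** *Both existence problems for finite words reduce in polynomial time to those for infinite words. The reduction preserves first-order definability of the relation.*

*Proof.* Add a letter $\dashv$ to both alphabets. On an input $u\,{\dashv}\,\alpha$ with $u\in\Sigma_I^+$, allow the outputs $v\,{\dashv}^\omega$ with $(u,v)\in L$. On all other inputs, allow only ${\dashv}^\omega$. This relation has a parity automaton of linear size, and it is first-order if $L$ is.

A uniformizer of $L$ is extended by relativizing its formulas to the positions before the first $\dashv$. Conversely, restrict a uniformizer of the new relation to the inputs $u\,{\dashv}^\omega$. By Fact 2.1, its formulas then depend only on $\equiv_k$-classes of finite words, for a suitable $k$, and these classes are definable. ∎

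## 3. A Lower Bound for Explicit Uniformizers

An automaton can use the length of a prefix to select one of several tests. An explicit uniformizer cannot tell which test was selected, so it has to pass all of them. Together, the tests can verify an exponential distance.

**Theorem 3.1.** *The following problem is ExpSpace-hard: given a finite automaton over $\Sigma_I\times\Sigma_O$, does its language have an explicit uniformizer?*

*Proof.* We reduce from corridor tiling of exponential width [24], with the rows written one after the other. An instance consists of an alphabet $\Gamma$, a letter $\gamma$, sets $\Gamma_0,\Gamma_1\subseteq\Gamma$, relations $H,H'\subseteq\Gamma^2$, and a number $n$ in unary. Let $\pi_1,\dots,\pi_n$ be the first $n$ primes, and let $N\ge2^n$ be their product. A *tiling* is a word $w\in\Gamma^+$ such that

- (T1) $w$ starts with $\gamma$, ends in $\Gamma_1$, and consecutive letters are related by $H$,
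- (T2) $w(i)\in\Gamma_0$ for all positions $i$ with $0<i<N$, and
- (T3) $(w(i),w(i+N))\in H'$ whenever both positions exist.

The existence of a tiling is ExpSpace-hard by the usual encoding. One concatenates the configurations of a deterministic machine, each starting with a separator and padded to length $N$, and lets every letter record three consecutive symbols. Conditions (T1) and (T2) fix the initial configuration and demand an accepting state, while (T3) enforces the transitions.

Let $\Sigma_O=\{\square,\langle,\rangle,1,\dots,n\}$. For $1\le\ell\le n$, the automaton $\mathcal D_\ell$ accepts $(w,v)$ in the following cases, where $r\ge1$ and $\ell_j\in\{1,\dots,n\}$:

- (a) $v\in\square^+$ and $w$ violates (T1).
- (b) $v\in\langle\,\ell_1\cdots\ell_r\,\square^*$ and $w(r)\notin\Gamma_0$.
- (c) $v\in\square^i\,\langle\,\ell_1\cdots\ell_{r-1}\,\rangle\,\square^*$, the pair $(w(i),w(i+r))$ is not in $H'$, and $\pi_\ell$ divides $r$.

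In (b) and (c), it also requires that $\pi_\ell$ divides no $j$ with $\ell_j=\ell$. These automata have polynomial size.

If all $\mathcal D_\ell$ accept $(w,v)$, then no index $j$ of a letter $\ell_j$ is a multiple of $N$. Thus $r<N$ in case (b) and $r=N$ in case (c). In all three cases, $w$ is not a tiling.

Conversely, every violation of (T1)–(T3) yields an output accepted by all $\mathcal D_\ell$: for $0<j<N$, choose $\ell_j$ such that $\pi_{\ell_j}$ does not divide $j$. The output for the first violation is definable, since it is blank outside a window of at most $N+1$ positions.

Now let $\Sigma_I=\Gamma\cup\{a,\#\}$. On an input $a^j\#w$ with $w\in\Gamma^+$, the automaton $\mathcal A$ ignores the output on $a^j\#$ and runs $\mathcal D_{1+(j\bmod n)}$ on the rest. On all other inputs it accepts.

If there is no tiling, then reporting the first violation is an explicit uniformizer. Suppose instead that $w$ is a tiling and that $f$ is an explicit uniformizer. By Fact 2.1, the output of $f$ on the suffix $w$ of $a^j\#w$ is the same for all large $j$. It is therefore accepted by all $\mathcal D_\ell$, a contradiction. The theorem follows since ExpSpace is closed under complement. ∎

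## 4. Deciding the Existence of Explicit Uniformizers

In this section, we prove the matching upper bound.

**Theorem 4.1.** *The following problem is in ExpSpace: given a parity automaton $\mathcal A$ over $\Sigma_I\times\Sigma_O$, does its language have an explicit uniformizer? If it does, defining formulas can be computed.*

We first characterize the positive instances in terms of behaviors. We then prove the two directions of the characterization and finally bound the space needed to test it.

### 4.1. Behaviors

Let $P$ be a set with $m$ elements, let $C$ be an alphabet, and let $h$ map every letter of $C$ to a binary relation on $P$. A *run* from $p_0$ to $p_n$ on $c_0\cdots c_{n-1}$ is a sequence $p_0\cdots p_n$ with $(p_i,p_{i+1})\in h(c_i)$ for all $i$. We view it as the labeling that gives position $i$ the value $(p_i,p_{i+1})$.

For a relation $R$ on $P$, let $D_R=\{(r,r)\mid (r,r)\in R\}$ be its set of loops, and define
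$$R^\sharp=R^+D_R\,R^+ .$$
A path to or from a loop can be shortened to at most $m$ steps and then padded with the loop. Hence,
$$R^\sharp=R^jD_R\,R^j\ \text{ for all } j\ge m,\qquad RR^\sharp=R^\sharp=R^\sharp R. \tag{1}$$
Let $\mathfrak B(h)$ be the least set of relations that contains every $h(c)$ and is closed under composition and $\sharp$. Its elements are called *behaviors*. Note that $\sharp$ is applied to all behaviors, not only to idempotent ones.

Now fix $\mathcal A=(Q,\Sigma_I\times\Sigma_O,q_I,\delta,\Omega)$. By adding a state, we assume that $q_I$ has no incoming transitions. A uniformizer need not know the current state of $\mathcal A$, so we work with sets of possibilities.

A *profile* is a set $X\subseteq Q\times\{0,\dots,d\}\times Q$, which we view as a graph with colored edges. For a finite word $w$ over $\Sigma_I\times\Sigma_O$, the profile $X\cdot w$ is obtained by replacing every $(q,c,q')\in X$ with $(q,\max\{c,c'\},q'')$. Here, $w$ leads from $q'$ to $q''$, and $c'$ is the largest color of a state entered on the way.

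A profile $Y$ is *good* if the largest color on each of its closed walks is even. We also define
$$I_0=\{(q_I,0,q_I)\},\qquad I_Y=\{(q,0,q)\mid q\text{ is the target of an edge of }Y\}.$$
Let $P$ be the set of all profiles, and for $a\in\Sigma_I$ let
$$h_{\mathcal A}(a)=\{(X,X')\mid X\cdot(a,b)\subseteq X'\text{ for some }b\in\Sigma_O\}.$$

**Lemma 4.2.** *The following are equivalent:*

1. *The language of $\mathcal A$ has an explicit uniformizer.*
2. *For all $U,V\in\mathfrak B(h_{\mathcal A})$ there is a good profile $Y$ with $(I_0,Y)\in UV^+$ and $(I_Y,Y)\in V$.*

### 4.2. From Uniformizers to Behaviors

Let $f$ be an explicit uniformizer whose formulas have rank at most $k\ge1$. Let $M$ be the monoid of $\equiv_k$-classes of finite input words. Its identity $1$ contains only the empty word, and $M$ acts on the classes of infinite words from the left.

Let $s\in M$, and let $\tau$ be a class of infinite words. By Fact 2.1, $f$ always writes the same output on a factor $u$ that is preceded by a word in $s$ and followed by a word in $\tau$. We denote this output by $f(s,u,\tau)$. For a profile $X$ and $x\in M\setminus\{1\}$, let
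$$X\langle s,x,\tau\rangle=\bigcup_{u\in x}X\cdot(u,f(s,u,\tau)).$$
We call $x$ a *witness* for a behavior $R$ if $(X,X\langle s,x,\tau\rangle)\in R$ for all $X$, $s$, and $\tau$.

**Lemma 4.3.** *If $x$ and $y$ are witnesses for $R$ and $R'$, then $xy$ is a witness for $RR'$. Every $R\in\mathfrak B(h_{\mathcal A})$ has a witness.*

*Proof.* Every behavior is upward closed: if $(X,X')\in R$ and $X'\subseteq X''$, then $(X,X'')\in R$. This holds for $h_{\mathcal A}(a)$ and is preserved by composition. By (1), it is also preserved by $\sharp$.

The concatenation of a word in $x$ and a word in $y$ lies in $xy$. Therefore,
$$X\langle s,x,y\tau\rangle\langle sx,y,\tau\rangle\subseteq X\langle s,xy,\tau\rangle. \tag{2}$$
Together with upward closure, this proves the first claim.

The class of a letter $a$ is a witness for $h_{\mathcal A}(a)$, so it remains to treat $\sharp$. Let $x$ be a witness for $R$, let $j=2^k$, and let $e=x^j$. Then $e$ is a witness for $R^j$, and $ex=xe=ee=e$.

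Given $X$, $s$, and $\tau$, put $Z=X\langle s,e,e\tau\rangle$. We have $(X,Z)\in R^j$. Two applications of (2) give
$$Z\langle se,x,e\tau\rangle\subseteq Z\qquad\text{and}\qquad Z\langle se,e,\tau\rangle\subseteq X\langle s,e,\tau\rangle .$$
By upward closure, $(Z,Z)\in R$ and $(Z,X\langle s,e,\tau\rangle)\in R^j$. Hence $e$ is a witness for $R^\sharp$. ∎

*Proof of Lemma 4.2, (1) ⇒ (2).* Let $x$ and $y$ be witnesses for $U$ and $V$, let $j=2^k$, and let $z=xy^j$. Then $z$ is a witness for $UV^j$, and $zy=z$. All infinite products of words from $y$ lie in one class $\tau$.

A *test input* is a word $u_0u_1u_2\cdots$, given with its factorization, such that $u_0\in z$ and $u_i\in y$ for $i\ge1$. The output of $f$ on it is
$$f(1,u_0,\tau)\,f(z,u_1,\tau)\,f(z,u_2,\tau)\cdots .$$
In particular, the output on one factor does not depend on the choice of the others.

In the run of $\mathcal A$ on a test input and its output, every factor yields a triple: the state before it, the largest color entered on it, and the state after it. Let $Y$ be the set of these triples, taken over all test inputs.

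The edges of $Y$ that leave $q_I$ come from first factors, and all other edges come from later factors. Since factors can be combined freely, every infinite path of $Y$ from $q_I$ describes the run on some test input. This run is accepting. As every edge of $Y$ is reachable from $q_I$, the profile $Y$ is good.

Combining factors also shows that $I_0\langle1,z,\tau\rangle\subseteq Y$ and $I_Y\langle z,y,\tau\rangle\subseteq Y$. Upward closure yields $(I_0,Y)\in UV^j$ and $(I_Y,Y)\in V$. ∎

### 4.3. From Behaviors to Uniformizers

The next two lemmas hold for arbitrary $P$, $C$, and $h$. They assign behaviors to words in such a way that every pair in the behavior is realized by a definable run.

**Lemma 4.4.** *There are a definable map $\beta\colon C^+\to\mathfrak B(h)$ and, for all $p,q\in P$, a definable labeling that is a run from $p$ to $q$ on every word $u$ with $(p,q)\in\beta(u)$.*

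*Proof.* Write $\mathfrak B=\mathfrak B(h)$. We use induction on $(|\mathfrak B|,|C|)$, ordered lexicographically.

*Case 1: $C=\{c\}$.* Let $R=h(c)$. Put $\beta(c^n)=R^n$ for $n\le2m$ and $\beta(c^n)=R^\sharp$ otherwise. Runs on the finitely many short words are definable. For $(p,q)\in R^\sharp$, use (1) to fix a loop $(r,r)\in R$ and paths of length $m$ from $p$ to $r$ and from $r$ to $q$. The run follows these paths on the first and the last $m$ positions and stays in $r$ in between.

*Case 2: $h(c)\mathfrak B=\mathfrak B=\mathfrak Bh(c)$ for all $c\in C$.* Multiplication by $h(c)$ permutes $\mathfrak B$, on either side. The semigroup generated by the relations $h(c)$ is thus finite and cancellative, so it is a group. Let $E$ be its identity.

Arbitrarily large powers of $h(c)$ are equal to $E$. Hence $D_{h(c)}\subseteq E\cap h(c)$, and (1) gives
$$h(c)^\sharp=E\,D_{h(c)}\,E\subseteq E\cap h(c).$$
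Let $W\in\mathfrak B$ be the product of all $h(c)^\sharp$, in some order. In a power of $W$, we bound one factor $h(c)^\sharp$ by $h(c)$ and all other factors by $E$. This shows
$$W^+\subseteq h(c)\quad\text{for all }c\in C. \tag{3}$$
Put $\beta(c)=h(c)$ for letters, and $\beta(u)=W^\sharp$ for $|u|\ge2$. If $(p,q)\in W^\sharp$, there is an $r$ such that $(p,r)$, $(r,r)$, and $(r,q)$ lie in $W^+$. By (3), $p\,r\cdots r\,q$ is a run on every word of length at least two.

*Case 3: $|C|\ge2$, and $h(c)\mathfrak B\ne\mathfrak B$ or $\mathfrak Bh(c)\ne\mathfrak B$ for some $c$.* We treat the first alternative, as the second is its mirror image. Let $T=h(c)\mathfrak B$ and $B=C\setminus\{c\}$.

The set $T$ is closed under composition. It is closed under $\sharp$ because $R^\sharp=RR^\sharp$. If we view $T$ as an alphabet whose letters are mapped to themselves, its set of behaviors is therefore $T\subsetneq\mathfrak B$. Induction provides maps $\beta_T$ on $T^+$ and $\beta_B$ on $B^+$, and Case 1 provides $\beta_c$ on $c^+$. Each comes with its runs.

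Every $u\in C^+$ has a unique factorization $v\,u_1\cdots u_n\,v'$ with $v\in B^*$, $u_i\in c^+B^+$, and $v'\in c^*$. This factorization is definable. We call the $u_i$ *blocks*. A block $c^jw$ with $w\in B^+$ gets the *value* $\beta_c(c^j)\beta_B(w)$, which lies in $T$. For every pair in this value, we obtain a definable run on the block by choosing an intermediate state and using the runs on $c^j$ and on $w$.

Let $t\in T^*$ be the word of block values, and put
$$\beta(u)=\beta_B(v)\,\beta_T(t)\,\beta_c(v'),$$
omitting factors whose argument is empty. Given $(p,q)\in\beta(u)$, choose intermediate states for this product and take the runs on $v$, $t$, and $v'$. Each step of the run on $t$ is a pair in the value of a block. We replace it by the corresponding run on that block. The result is definable by Remark 2.2. ∎

**Lemma 4.5.** *There is a definable map that assigns a pair $(U,V)$ of behaviors to every $\alpha\in C^\omega$ and has the following property. For all $p,q,p',q'\in P$, on the words $\alpha$ with $(p,q)\in UV^+$ and $(p',q')\in V$, one can define*

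- *a factorization $\alpha=u_0u_1u_2\cdots$ into nonempty finite words,*
- *a run from $p$ to $q$ on $u_0$, and*
- *a run from $p'$ to $q'$ on every $u_i$ with $i\ge1$.*

*Proof.* We use the same induction and the same cases.

In Case 1, let $U=V=h(c)$. Take $u_0=c^j$ for the least $j\ge1$ with $(p,q)\in V^j$. All other factors are single letters.

In Case 2, let $U=V=W$. By (3), both $(p,q)$ and $(p',q')$ belong to every $h(c)$. All factors can be single letters.

In Case 3, write $\alpha=v\alpha'$, where $v$ is the shortest prefix such that $\alpha'$ lies in $c^\omega$, in $B^\omega$, or in $(c^+B^+)^\omega$. This prefix exists and is definable. In the first two situations, apply the induction hypothesis to $\alpha'$. In the third, apply it to the word of block values in $T^\omega$, and expand the runs on it to runs on $\alpha'$ as before. In each situation we obtain a pair $(U',V)$.

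If $v$ is empty, let $U=U'$. Otherwise, let $U=\beta(v)U'$, with $\beta$ from Lemma 4.4. Given $(p,q)\in UV^+$, choose $r$ with $(p,r)\in\beta(v)$ and $(r,q)\in U'V^+$. Take the factorization and the runs on $\alpha'$ for $r,q,p',q'$. Then prepend $v$, with its run from $p$ to $r$, to the first factor. ∎

*Proof of Lemma 4.2, (2) ⇒ (1).* Apply Lemma 4.5 to $h_{\mathcal A}$. For an input with the pair $(U,V)$, choose a profile $Y$ as in (2). We obtain a definable factorization $u_0u_1\cdots$, a run from $I_0$ to $Y$ on $u_0$, and a run from $I_Y$ to $Y$ on every other factor.

At a position with input letter $a$ and step $(X,X')$, output the least $b$ with $X\cdot(a,b)\subseteq X'$. This labeling is definable. Let $v_i$ be the output on $u_i$. By induction along the runs,
$$I_0\cdot(u_0,v_0)\subseteq Y\qquad\text{and}\qquad I_Y\cdot(u_i,v_i)\subseteq Y\quad\text{for }i\ge1.$$
Hence the run of $\mathcal A$, cut at the borders of the factors, is an infinite path in $Y$. The edges used infinitely often form a closed walk. Since $Y$ is good, the run is accepting. ∎

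### 4.4. The Algorithm

The set of behaviors may be doubly exponential in $|Q|$. To avoid storing it, we bound the nesting depth of $\sharp$. Let $\mathfrak B_0$ be the semigroup generated by the relations $h(c)$. Let $\mathfrak B_{j+1}$ be the semigroup generated by all $R$ and $R^\sharp$ with $R\in\mathfrak B_j$.

**Lemma 4.6.** *$\mathfrak B(h)=\mathfrak B_m$.*

*Proof.* Let $\mathrm{rk}(R)$ be the least number of rectangles $P_1\times P_2$ whose union is $R$. Then $\mathrm{rk}(R)\le m$ and $\mathrm{rk}(RR')\le\min\{\mathrm{rk}(R),\mathrm{rk}(R')\}$. We claim that $R^\sharp$ is a power of $R$ or satisfies $\mathrm{rk}(R^\sharp)<\mathrm{rk}(R)$.

Let $E$ be the idempotent power of $R$. On the elements $r$ with $(r,r)\in E$, define $r\sim r'$ if both $(r,r')$ and $(r',r)$ lie in $E$. This is an equivalence relation. For a class $K$ and any $r\in K$, consider the rectangle
$$E_K=\{(p,q)\mid (p,r)\in E\text{ and }(r,q)\in E\},$$
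which does not depend on the choice of $r$.

We have $E=E^{m+2}$, and a path of this length repeats an inner element. So $E$ is the union of all $E_K$. By (1), $R^\sharp=ED_RE$ is the union of those $E_K$ for which $K$ contains an element with a loop in $R$. If every class does, then $R^\sharp=E$.

Otherwise, $\mathrm{rk}(R^\sharp)$ is smaller than the number of classes. A rectangle inside $E$ contains both $(r,r)$ and $(r',r')$ only if $r\sim r'$. The number of classes is therefore at most $\mathrm{rk}(E)\le\mathrm{rk}(R)$, which proves the claim.

Induction on the construction of behaviors now shows that every behavior $R$ lies in $\mathfrak B_{m-\mathrm{rk}(R)}$. ∎

*Proof of Theorem 4.1.* There are $m=2^{O(|Q|^3)}$ profiles. An element of $\mathfrak B_j$ can be generated nondeterministically by keeping a running product and generating each new factor recursively. This stores $O(j+1)$ relations.

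By Lemma 4.6, we can thus guess $U,V\in\mathfrak B(h_{\mathcal A})$ in space polynomial in $m$. Within the same space, we check that no good profile satisfies condition (2) of Lemma 4.2 for them. Savitch's theorem and closure under complement give membership in ExpSpace. All constructions in Section 4.3 are effective, so they yield the formulas. ∎

By Kamp's theorem [10], formulas $\varphi(x)$ are as expressive as linear temporal logic with past operators. This gives the following consequence.

**Corollary 4.7.** *Given a formula of linear temporal logic with past over input and output propositions, it is decidable whether the output propositions can be replaced by such formulas over the input propositions so that the result is valid.*

## 5. Uniformizers with a First-Order Graph

An output can reveal the parity of a block of input letters by counting along it, or it can leave this parity hidden. A sentence that accepts an output with a hidden parity accepts it for both values. Since exactly one output has to be accepted for each input, an implicit uniformizer partitions the vectors of parities.

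**Theorem 5.1.** *The following problem is undecidable: given a first-order sentence defining a relation $L\subseteq(\Sigma_I\times\Sigma_O)^+$ in which every input has an output, does $L$ have an implicit uniformizer?*

We reduce from the halting problem. Fix a deterministic Turing machine $\mathcal M$ with a one-sided tape, started on the empty input. We first turn its computation into a partition problem and then encode that problem by a relation.

We begin by simulating $\mathcal M$ one bit at a time. Encode each tape cell, together with the state if the head is there, by a fixed number of bits. A blank cell is encoded by zeros. We read a binary word as a phase bit followed by two interleaved registers $A$ and $B$ of equal length. The registers hold as many cells as fit, and the remaining bits are unused. Define a partial function $\mathrm{next}$ on binary words as follows.

- In phase $0$, suppose $A$ is a configuration whose successor $A'$ exists and fits into the register. Flip the first bit of $B$ that differs from $A'$. If $B=A'$, flip the phase bit instead.
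- In phase $1$, flip the first bit of $A$ that differs from $B$. If $A=B$, flip the phase bit instead.

In all other cases, $\mathrm{next}$ is undefined. The function changes exactly one bit. Its graph is regular, because the successor relation of $\mathcal M$ is regular and regular relations are closed under Boolean operations and projection.

A word is *halting* if it is in phase $0$ and $A$ is a halting configuration. Let $c_I$ be the word in phase $0$ with one cell per register, in which $A$ is the initial configuration and $B$ is zero. The words in $c_I0^*$ are called *initial*. The *orbit* of a word is the sequence obtained by iterating $\mathrm{next}$.

If $\mathcal M$ does not halt, then no orbit of an initial word contains a halting word. If $\mathcal M$ halts, it uses finitely many cells. Then there are distinct words $c_0,\dots,c_t$ of equal length, with $c_0$ initial, such that for every $j$ the orbit of $c_00^j$ is $c_00^j,\dots,c_t0^j$ and ends in a halting word.

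For a binary word $c$, one of the words $0c$ and $1c$ has an even number of ones. We call it $c^{\mathrm e}$, and we call the other one $c^{\mathrm o}$. The following sets are *pieces*:

- (P1) $\{c^{\mathrm e},c^{\mathrm o}\}$ if $c$ is not initial,
- (P2) $\{c^{\mathrm e},\mathrm{next}(c)^{\mathrm o}\}$ if $\mathrm{next}(c)$ is defined and not initial,
- (P3) $\{c^{\mathrm o}\}$ if $c$ is initial, and $\{c^{\mathrm e}\}$ if $c$ is halting.

The two words of a piece of type (P1) or (P2) differ in exactly one position. The *pattern* of such a piece is obtained by writing $\square$ at this position. The pattern of a singleton is its element. The set of all patterns is regular, and we can compute an automaton $\mathcal D$ for it.

**Lemma 5.2.**

1. *If $\mathcal M$ halts, there are an $n_0\ge1$ and a first-order definable set of patterns whose pieces partition $\{0,1\}^n$ for every $n\ge n_0$.*
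2. *If $\mathcal M$ does not halt, then $\{0,1\}^n$ has no partition into pieces for any $n>|c_I|$.*

*Proof.* For (1), let $n_0=|c_0|+1$. Take the pieces
$$\{c_0^{\mathrm o}\},\ \{c_0^{\mathrm e},c_1^{\mathrm o}\},\ \dots,\ \{c_{t-1}^{\mathrm e},c_t^{\mathrm o}\},\ \{c_t^{\mathrm e}\},$$
padded with any number of zeros. Add the piece (P1) for every $c$ with $|c|\ge|c_0|$ that is not in $\{c_0,\dots,c_t\}0^*$. The patterns of the first kind form a finite set followed by $0^*$, and those of the second kind are the corresponding words $\square c$. Both sets are first-order definable.

For (2), suppose there is a partition. Let $g_0,g_1,\dots$ be the orbit of the initial word of length $n-1$. It contains no halting word.

The word $g_0^{\mathrm e}$ lies in no piece of type (P1) or (P3). So $g_1$ exists and is not initial, and $\{g_0^{\mathrm e},g_1^{\mathrm o}\}$ belongs to the partition. Whenever $\{g_{i-1}^{\mathrm e},g_i^{\mathrm o}\}$ belongs to the partition, the piece (P1) for $g_i$ does not. Then $g_{i+1}$ exists and is not initial, and $\{g_i^{\mathrm e},g_{i+1}^{\mathrm o}\}$ belongs to the partition.

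The orbit is therefore infinite and never returns to $g_0$. At its first repetition $g_i=g_j$, where $0<i<j$, the word $g_i^{\mathrm o}$ is paired with both $g_{i-1}^{\mathrm e}$ and $g_{j-1}^{\mathrm e}$. These words are distinct, a contradiction. ∎

The machine may lack space when $n$ is small. The relation therefore also offers *escapes*. A uniformizer can use them for any finite set of values of $n$, but we will see that it cannot use them for all large $n$.

*Proof of Theorem 5.1.* Let $\Sigma_I=\{a,\#\}$. Every input has the form
$$u=a^{m_1}\#\cdots a^{m_n}\#\,a^{m}$$
with $n\ge0$. We call $a^{m_i}\#$ its $i$-th *block*, and we let $\mathrm{bits}(u)\in\{0,1\}^n$ list the parities of $m_1,\dots,m_n$. The relation $L$ allows two kinds of outputs, which use disjoint sets of letters.

- *Pattern outputs.* There is one for each piece that contains $\mathrm{bits}(u)$. If the $i$-th letter of its pattern is $\square$, then every position of block $i$ carries $\square$. Otherwise, every position of block $i$ carries the parity of the number of $a$'s in the block up to and including that position. The trailing $a$'s carry $\square$. In this way, the letters $\#$ carry the pattern. In addition, the $i$-th $\#$ carries the state of $\mathcal D$ after the first $i$ letters of the pattern.
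- *Escapes.* There is one for each $(q,r)\in\{(2,0),(3,0),(6,1),(6,5)\}$ with $n\equiv r\pmod q$. Every position carries $(q,r,i\bmod q)$, where $i$ is the number of letters $\#$ strictly before it.

All counters and states are written in the output, so a first-order sentence can check their updates and their final values. Thus $L$ is first-order definable. Every $n$ satisfies one of the four congruences, so every input has an output. We show that $L$ has an implicit uniformizer if and only if $\mathcal M$ halts.

"⇐": Take $n_0$ and the set of patterns from Lemma 5.2(1). For $n<n_0$, select the first applicable escape. For $n\ge n_0$, select the unique pattern output whose pattern belongs to this set. The selection is defined by a sentence, since the pattern can be read from the output.

"⇒": Let $f$ be a uniformizer whose graph is defined by a sentence of rank at most $k$. Let $J=2^k$, where we take $k$ so large that $J>|c_I|$. For $w\in\{0,1\}^n$, consider the input
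$$u_w=a^{2J+w(0)}\#\cdots a^{2J+w(n-1)}\#,$$
which satisfies $\mathrm{bits}(u_w)=w$.

We claim that for some $n\in\{6J+2,\,6J+3\}$, all $f(u_w)$ with $|w|=n$ are pattern outputs. Otherwise, $f$ uses the escape $(2,0)$ on some $u_w$ with $6J+2$ blocks, and the escape $(3,0)$ on some $u_{w'}$ with $6J+3$ blocks, since no other escapes apply to these lengths.

An escape is constant on each block. By Fact 2.1, we can therefore shorten all blocks to $a^{2J}\#$ without leaving the graph of $f$. The first input-output pair is now the $(3J+1)$-th power of a word with two blocks. The second is the $(2J+1)$-th power of a word with three blocks. By Fact 2.1 again, we can lower both exponents by one. This gives two different outputs of $f$ on the input $(a^{2J}\#)^{6J}$, which proves the claim.

Fix such an $n$. For $w\in\{0,1\}^n$, let $S(w)$ be the piece used by $f(u_w)$, so that $w\in S(w)$. Suppose $S(w)=\{w,w'\}$ with $w'\ne w$. The output is constant on the $a$'s of the block in which $u_w$ and $u_{w'}$ differ. Adding or removing one of these positions preserves the $\equiv_k$-class of the input-output pair. Hence $S(w')=S(w)$.

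The sets $S(w)$ thus partition $\{0,1\}^n$ into pieces. By Lemma 5.2(2), $\mathcal M$ halts. ∎

Sentences can be translated into automata, so Theorem 5.1 also holds for relations given by automata.

For a fixed rank, there are finitely many sentences up to equivalence. Each can be tested for defining a uniformizer of a given regular relation. This has the following consequence.

**Corollary 5.3.** *No computable function of an automaton bounds the quantifier rank needed for an implicit uniformizer of its language whenever one exists.*

## 6. Conclusion

We determined when first-order uniformizability of regular relations can be decided. For explicit uniformizers, the behaviors of input blocks, closed under one additional operation, give an exact criterion, and the problem is ExpSpace-complete. For implicit uniformizers, the requirement of a unique output makes the problem undecidable.

Our uniformizers may inspect the entire input. We therefore do not decide whether a regular game, with or without delay, has a first-order winning strategy. For such strategies, condition (2) of Lemma 4.2 is still necessary if the moves are to be computed from the input alone. However, our construction chooses the run on a block only after reading the rest of the word.

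Two further questions remain. For nondeterministic automata, determinization gives a doubly exponential space bound, and we do not know whether it is tight. It would also be interesting to find the counterparts of the operation $\sharp$ for fragments of first-order logic, such as the two-variable fragment.
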